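\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\usepackage{amsmath,amssymb}
\nolinenumbers

\title{Exact asymptotics of polynomial ambiguity in finite automata}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Quantitative automata}
\keywords{ambiguity, weighted automata, matrix semigroups, undecidability}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\da}{\mathsf{da}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\trans}[1]{\xrightarrow{#1}}

\begin{document}
\maketitle

\begin{abstract}
The degree of ambiguity of a nondeterministic finite automaton (NFA) maps $m$ to the largest number of accepting runs on a word of length $m$. Weber and Seidl determined its order of growth $m^d$ for polynomially ambiguous NFAs. We prove that it equals $c\,m^d+\Oh(m^{d-1/2})$, where $c$ is a computable real that depends periodically on $m$. The error term is optimal for all $d\ge2$, and the formula also holds for integer weights. For $d\le1$ the constant $c$ is rational and can be computed exactly. For $d=2$ it can be $\pi$, $e$ or any positive algebraic number, and it is undecidable whether $c=1$. The sets of naturals that can be written into the digits of such a constant are exactly the unary context-sensitive languages.
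\end{abstract}

\section{Introduction}
\label{sec:introduction}

A nondeterministic automaton can accept one word in many ways. For an NFA $\A$ let $\da_\A(m)$ be the largest number of accepting runs on a word of length $m$. This function is called the degree of ambiguity of $\A$. Weber and Seidl~\cite{WeberS91} proved that it grows either exponentially or like $m^d$ for an integer $d\ge0$. In the second case $\A$ is polynomially ambiguous. If $d=0$ then $\da_\A$ is bounded, and Kiefer, Mazowiecki, Ryzhikov and Wi\'sniewski~\cite{KMRW26} recently obtained the bound $2^{\Oh(n)}$ for NFAs with $n$ states, which is optimal up to the constant in the exponent.

For $d>0$ these results describe $\da_\A$ only up to a constant factor. This paper is about that factor. Does $\da_\A(m)/m^d$ converge? If so, which numbers are limits, and can one tell which of two automata is asymptotically more ambiguous? Some periodicity is unavoidable, since an NFA may accept only words of even length. We show that it is the only obstacle to convergence: there are $p\ge1$ and reals $c_0,\ldots,c_{p-1}$ such that
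\[
 \da_\A(m)=c_{m\bmod p}\cdot m^d+\Oh(m^{d-1/2}).
\]
We call the $c_i$ the \emph{leading constants} of $\A$. They can be approximated to any given precision, and for $d\ge 2$ the exponent $d-1/2$ cannot be lowered.

The nature of the leading constants changes sharply between linear and quadratic ambiguity. For $d\le1$ they are rational. For $d=2$ every positive real whose digits can be approximated in polynomial time and linear space occurs. For example, some NFA over two letters has $\da_\A(m)\sim\pi m^2$. Moreover, for a set $L$ of positive integers, the number $1+\sum_{j\in L}b^{-j}$ is a leading constant for some base $b\ge3$ if and only if $\set{a^j\mid j\in L}$ is context-sensitive. Finally, it is undecidable whether a quadratically ambiguous NFA satisfies $\da_\A(m)\sim m^2$, although the exponent $d$ is computable in polynomial time~\cite{WeberS91}. We stop short of describing the set of leading constants itself: our necessary condition and our sufficient condition differ in the base of an exponential time bound.

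Counting runs amounts to multiplying zero-one matrices, and our asymptotic formula does not need the entries to be nonnegative. It applies to all finite sets of integer matrices whose products grow polynomially, and hence to $\Z$-polyregular functions~\cite{CDL23}. The order of growth in this setting goes back to Sch\"utzenberger~\cite{Schutzenberger62}; see~\cite{JPB08} for algorithms in the nonnegative case. We prove that the set of all products of length $m$, divided by $m^d$, converges along residue classes. For real matrices growth can be much less regular~\cite{VarneyM22}.

The closest results we know of concern other objects. Pansu~\cite{Pansu83} proved that the growth function of a nilpotent group has a leading constant, Breuillard and Le Donne~\cite{BreuillardL13} gave an error term, and Stoll~\cite{Stoll96} found transcendental behaviour there. Hatami and Norine~\cite{HatamiN11} showed that asymptotic inequalities between subgraph densities are undecidable. Hochman and Meyerovitch~\cite{HochmanM10} described the entropies of multidimensional shifts of finite type by a computability condition. We do not use these results.

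\paragraph*{Technical overview}
A polynomially ambiguous automaton can be divided into $d+1$ layers, each with a finite transition monoid. When $d=1$, the number of runs is essentially the weight of a path in a finite graph, so it is governed by the simple cycles of this graph. For larger $d$ we cut a word of length $m$ into about $\sqrt m$ factors. Few runs change the layer twice within one factor, so each factor behaves as in the linear case. We stretch or shrink all factors by changing the multiplicities of their cycles. This moves a word to any other large length in its residue class and almost preserves the normalised number of runs. Similar piecewise approximations are used for nilpotent groups~\cite{Pansu83,BreuillardL13}.

For the lower bounds we regard the relative lengths of blocks in a word as real variables. An NFA that guesses two positions evaluates a quadratic form in these variables. We simulate a counter machine that prints the digits of $c$, and, as usual, punish errors by a sum of squares. There are two difficulties. First, the variables are real, so errors can be arbitrarily small. We shrink the simulation slowly enough that cheating on a digit costs more than the digit is worth. Second, adding a reward for the digits moves the maximum away from the point where all squares vanish, which would spoil the exact value. We correct the reward so that its gradient vanishes at this point.

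\paragraph*{Organisation}
\Cref{sec:preliminaries} fixes notation and states the structural result we rely on. \Cref{sec:linear} treats linear ambiguity and develops the stretching argument in its simplest form. \Cref{sec:general} proves the asymptotic formula. \Cref{sec:lower} shows that the error term is optimal and constructs automata with prescribed leading constants.

\section{Preliminaries}
\label{sec:preliminaries}

Alphabets are finite and nonempty. For a word $w=w_1\ldots w_m$ we put $w[i..j]=w_i\ldots w_j$, which is empty if $i>j$.

A \emph{weighted automaton} is a triple $\A=(\alpha,\mu,\beta)$, where $\mu\colon\Sigma^*\to\Z^{n\times n}$ is a monoid morphism, $\alpha$ is an integer row vector and $\beta$ is an integer column vector. Its value on $w$ is $\A(w)=\alpha\mu(w)\beta$. An NFA is a weighted automaton in which $\alpha$, $\beta$ and all $\mu(a)$ for $a\in\Sigma$ have entries in $\set{0,1}$; then $\A(w)$ is the number of accepting runs on $w$. For every weighted automaton we write
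\[
 \da_\A(m)=\max\set{\A(w)\mid w\in\Sigma^m}.
\]
We say that $\A$ has \emph{degree at most $d$} if $|\A(w)|=\Oh(|w|^d)$.

A morphism $\mu$ is \emph{$d$-layered} if its matrices are block upper triangular with $d+1$ diagonal blocks, and each diagonal block of $\mu(w)$ takes finitely many values as $w$ ranges over $\Sigma^*$. Blocks of size zero are allowed.

\begin{theorem}[{\cite{Schutzenberger62}, see also \cite[Chapter~9]{BerstelR11}}]\label{theorem:layers}
For every weighted automaton of degree at most $d$ there is a weighted automaton with the same values whose morphism is $d$-layered.
\end{theorem}

Given $\A$ and $d$, such an automaton can be found by enumeration, because equivalence of weighted automata is decidable and finiteness of a finitely generated matrix monoid is semidecidable.

Fix a $d$-layered morphism $\mu$. Let $h(w)$ be the block diagonal part of $\mu(w)$. Then $h$ is a morphism onto a finite monoid $\M$. For a letter $a$ let $\nu(a)=\mu(a)-h(a)$. These matrices are strictly block upper triangular, so a product that contains $d+1$ of them, interleaved with elements of $\M$, is zero. Expanding $\mu(w)$ gives
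\begin{equation}\label{eq:expansion}
 \mu(w)=\sum_{t=0}^{d}\ \sum_{i_1<\ldots<i_t}h(w[1..i_1-1])\,\nu(w_{i_1})\,h(w[i_1+1..i_2-1])\cdots\nu(w_{i_t})\,h(w[i_t+1..m]),
\end{equation}
where the term for $t=0$ is $h(w)$. We denote the sum of the terms for $t=1$ by
\[
 \partial w=\sum_{i=1}^{m}h(w[1..i-1])\,\nu(w_i)\,h(w[i+1..m]).
\]
We use the Euclidean norm on vectors and the induced norm on matrices. Unless stated otherwise, constants hidden in $\Oh(\cdot)$ in \cref{sec:linear,sec:general} depend only on the layered automaton and can be computed from it. In particular, every single term in \eqref{eq:expansion} has norm $\Oh(1)$.

\section{Linear ambiguity}
\label{sec:linear}

We begin with $d=1$, where everything can be computed exactly. The argument is the familiar analysis of unary max-plus automata by cycle means, see e.g.~\cite{Gaubert94}. We present it in a form that can be reused in \cref{sec:general}.

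\begin{theorem}\label{theorem:linear}
Given a weighted automaton $\A$ of degree at most $1$, one can compute $p\ge1$ and rationals $c_0,\ldots,c_{p-1}$ such that $\da_\A(m)=c_{m\bmod p}\cdot m+\Oh(1)$.
\end{theorem}

The following definitions make sense for every $d$. Let $\mathcal G$ be the directed multigraph with vertex set $\M\times\M$ that has, for all $s,t\in\M$ and $a\in\Sigma$, an edge
\[
 (s,h(a)t)\trans{a}(s\,h(a),t)\qquad\text{of weight}\qquad s\,\nu(a)\,t.
\]
The weight $\wt(\pi)$ of a path $\pi$ is the sum of the weights of its edges. A path is \emph{complete} if it leads from $(1,g)$ to $(g,1)$ for some $g\in\M$. On a complete path labelled $w$, the first components are determined from the left and the second components from the right, so the vertex after $i$ steps is $(h(w[1..i]),h(w[i+1..m]))$. Hence every word $w$ labels exactly one complete path, and this path has $g=h(w)$ and weight $\partial w$.

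Let $p$ be the least common multiple of the lengths of simple cycles in $\mathcal G$. By repeatedly removing simple cycles, we can write the multiset of edges of any complete path as
\begin{equation}\label{eq:cycles}
 \pi_0+\sum_{\gamma\in\Gamma}k_\gamma\cdot\gamma,
\end{equation}
where $\pi_0$ is a path with the same endpoints and $|\pi_0|<|\M|^2$, $\Gamma$ is a set of simple cycles, and all $k_\gamma\ge1$.

\begin{proof}[Proof of \cref{theorem:linear}]
By \cref{theorem:layers} we assume that $\mu$ is $1$-layered, so $\A(w)=\alpha\,\partial w\,\beta+\Oh(1)$. For a residue $i$, consider the simple cycles that share a vertex with some complete path of length congruent to $i$ modulo $p$. This set is nonempty and computable. Let $c_i$ be the maximum of $\alpha\,\wt(\gamma)\,\beta/|\gamma|$ over its elements $\gamma$.

If $|w|=m\equiv i$ then \eqref{eq:cycles} gives $\A(w)\le c_im+\Oh(1)$. Conversely, fix a cycle $\gamma$ attaining the maximum and a complete path of length congruent to $i$ that meets it. As $|\gamma|$ divides $p$, inserting copies of $\gamma$ produces, for every large $m\equiv i$, a word of length $m$ and value $c_im-\Oh(1)$.
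\end{proof}

For larger $d$ it is not enough to keep the best cycle. We have to preserve the proportions of all of them.

\begin{lemma}\label{lemma:stretch}
Let $\mu$ be $d$-layered. There is a computable $N$ with the following property. For every word $u$ with $|u|\ge N$ and every $\ell\ge N$ with $\ell\equiv|u|\pmod p$ there is a word $u'$ of length $\ell$ such that $h(u')=h(u)$ and
\[
 \Bigl\|\frac{\partial u'}{\ell}-\frac{\partial u}{|u|}\Bigr\|=\Oh\Bigl(\frac1\ell+\frac1{|u|}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $N$ be $|\M|^2$ plus $p$ times the total length of all simple cycles. Decompose the complete path of $u$ as in \eqref{eq:cycles}. Then $\Gamma\ne\emptyset$, and the numbers $\lambda_\gamma=k_\gamma|\gamma|/(|u|-|\pi_0|)$ sum to $1$.

Let $r_\gamma\in\set{1,\ldots,p}$ be congruent to $k_\gamma$ modulo $p$. The number $R=\ell-|\pi_0|-\sum_{\gamma\in\Gamma}r_\gamma|\gamma|$ is a nonnegative multiple of $p$, and $R=\ell-\Oh(1)$. Write $R=\sum_{\gamma\in\Gamma}R_\gamma$, where each $R_\gamma$ is a nonnegative multiple of $p$ and $|R_\gamma-\lambda_\gamma R|\le p$. Replace each $k_\gamma$ in \eqref{eq:cycles} by the positive integer $r_\gamma+R_\gamma/|\gamma|$.

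The new multiset has $\ell$ edges. It has the same support as the old one, and the same difference between in-degree and out-degree at every vertex. By Euler's theorem it can be arranged into a path with the same endpoints. Let $u'$ be its label. Then $h(u')=h(u)$, and the matrix $\sum_{\gamma\in\Gamma}\lambda_\gamma\wt(\gamma)/|\gamma|$ is within $\Oh(1/|u|)$ of $\partial u/|u|$ and within $\Oh(1/\ell)$ of $\partial u'/\ell$.
\end{proof}

\section{General case}
\label{sec:general}

We now prove the asymptotic formula for all degrees.

\begin{theorem}\label{theorem:main}
Let $\A$ be a weighted automaton of degree at most $d$. There are $p\ge1$, reals $c_0,\ldots,c_{p-1}$ and $K\in\N$ such that for all $m\ge K$
\[
 \bigl|\da_\A(m)-c_{m\bmod p}\cdot m^d\bigr|\le K\,m^{d-1/2}.
\]
The numbers $p$ and $K$ can be computed from $\A$ and $d$. Hence each $c_i$ can be approximated to any given precision.
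\end{theorem}

Fix a $d$-layered morphism $\mu$ and let $p$ be as in \cref{sec:linear}. For $\mathbf g=(g_1,\ldots,g_r)\in\M^r$ and a tuple of matrices $\mathbf X=(X_1,\ldots,X_r)$ define
\[
 F_{\mathbf g}(\mathbf X)=\sum_{J\subseteq\set{1,\ldots,r},\ |J|=d}Z^J_1\cdots Z^J_r,
 \qquad\text{where } Z^J_j=\begin{cases}X_j&\text{if } j\in J,\\ g_j&\text{otherwise.}\end{cases}
\]
The next two lemmas say that $F_{\mathbf g}$ approximates $\mu$ and that it is Lipschitz. It is important that their constants do not depend on $r$.

\begin{lemma}\label{lemma:approximation}
Let $w=u_1\ldots u_r$ have length $m\ge1$, and suppose that $|u_j|\le s$ for all $j$. Let $g_j=h(u_j)$ and $X_j=\partial u_j/m$. Then $\|\mu(w)/m^d-F_{\mathbf g}(\mathbf X)\|=\Oh(s/m)$.
\end{lemma}

\begin{proof}
By expanding each $\partial u_j$ we see that $m^dF_{\mathbf g}(\mathbf X)$ is the sum of those terms of \eqref{eq:expansion} in which $t=d$ and the positions $i_1,\ldots,i_d$ lie in pairwise different factors. There are $\Oh(m^{d-1})$ terms with $t<d$, and at most $s\,m^{d-1}$ terms with $t=d$ and two positions in the same factor. Each has norm $\Oh(1)$.
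\end{proof}

\begin{lemma}\label{lemma:lipschitz}
If $B\ge1$ and $\sum_j\|X_j\|,\ \sum_j\|X'_j\|\le B$, then
\[
 \|F_{\mathbf g}(\mathbf X)-F_{\mathbf g}(\mathbf X')\|=\Oh\Bigl(B^{d-1}\sum_j\|X_j-X'_j\|\Bigr).
\]
\end{lemma}

\begin{proof}
In the summand for $J$, the matrices $g_j$ with $j\notin J$ multiply out to $d+1$ elements of $\M$, each of norm $\Oh(1)$. Replace the $d$ matrices $X_j$ by $X'_j$ one at a time. Each replacement changes the summand by at most $\Oh(1)$ times the product of $\|X_j-X'_j\|$ and the norms of the other $d-1$ matrices with indices in $J$. The claim follows by summing over all $d$ indices independently.
\end{proof}

\begin{lemma}\label{lemma:rescale}
There is a computable $N'$ such that for all $m,m'\ge N'$ with $m\equiv m'\pmod p$ and every word $w$ of length $m$ there is a word $w'$ of length $m'$ with
\[
 \Bigl\|\frac{\mu(w')}{(m')^d}-\frac{\mu(w)}{m^d}\Bigr\|=\Oh\bigl(\min(m,m')^{-1/2}\bigr).
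\]
\end{lemma}

\begin{proof}
Let $r=\lfloor\sqrt{\min(m,m')}\rfloor$. Write $w=u_1\ldots u_r$, where each $|u_j|$ is within $1$ of $m/r$. Split the integer $(m'-m)/p$ into $r$ integers $t_j$ that differ from each other by at most $1$, and let $\ell_j=|u_j|+p\,t_j$. Then $\sum_j\ell_j=m'$ and $\ell_j=m'/r+\Oh(1)$.

If $N'$ is large enough then all $|u_j|$ and $\ell_j$ are at least $N$. Let $u'_j$ be the word of length $\ell_j$ given by \cref{lemma:stretch} for $u_j$, and let $w'=u'_1\ldots u'_r$. Both factorisations have the same tuple $\mathbf g$. Put $X_j=\partial u_j/m$ and $X'_j=\partial u'_j/m'$. Since $\|\partial u\|=\Oh(|u|)$ for every $u$, we have
\[
 X_j=\frac1r\cdot\frac{\partial u_j}{|u_j|}+\Oh\Bigl(\frac1m\Bigr)
 \qquad\text{and}\qquad
 X'_j=\frac1r\cdot\frac{\partial u'_j}{\ell_j}+\Oh\Bigl(\frac1{m'}\Bigr).
\]
Thus $\|X_j\|$ and $\|X'_j\|$ are $\Oh(1/r)$, and by \cref{lemma:stretch} we have $\|X_j-X'_j\|=\Oh(1/r^2)$. By \cref{lemma:lipschitz}, $F_{\mathbf g}(\mathbf X)$ and $F_{\mathbf g}(\mathbf X')$ differ by $\Oh(1/r)$. By \cref{lemma:approximation} they are within $\Oh(1/r)$ of $\mu(w)/m^d$ and $\mu(w')/(m')^d$, respectively.
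\end{proof}

\begin{proof}[Proof of \cref{theorem:main}]
By \cref{theorem:layers} we assume that $\mu$ is $d$-layered. Let $N'\le m\le m'$ and $m\equiv m'\pmod p$. Apply \cref{lemma:rescale} twice: to a word of maximal value of length $m$ with target length $m'$, and to one of length $m'$ with target length $m$. We get
\[
 \Bigl|\frac{\da_\A(m')}{(m')^d}-\frac{\da_\A(m)}{m^d}\Bigr|=\Oh(m^{-1/2}).
\]
So $\da_\A(m)/m^d$ is a Cauchy sequence on each residue class $i$. Let $c_i$ be its limit. The error bound follows by letting $m'$ tend to infinity. All constants are computable, and so is $\da_\A(m)$ for each $m$.
\end{proof}

For NFAs, the size of the leading constants is controlled by the bound for finite ambiguity.

\begin{proposition}\label{proposition:size}
If $\A$ is an NFA with $n$ states and degree at most $d$, then $c_i\le2^{\Oh(n)}/d!$ for all $i$, where the hidden constant is absolute.
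\end{proposition}

\begin{proof}
Remove the states that lie on no accepting run. Call a pair $(q,q')$ of distinct states an IDA pair if $q\trans{v}q\trans{v}q'\trans{v}q'$ for some word $v$. Define the level of a state $q$ as the largest $t$ for which there are IDA pairs $(q_1,q'_1),\ldots,(q_t,q'_t)$ such that $q_{j+1}$ is reachable from $q'_j$ for $j<t$ and $q$ is reachable from $q'_t$. Such a sequence yields at least $k^t$ accepting runs on a word of length linear in $k$, so levels are at most $d$.

Levels do not decrease along transitions, and no level contains an IDA pair. By \cite[Theorem~3.1]{WeberS91}, the restriction of $\A$ to a level, with all states initial and final, is finitely ambiguous. If the level has $n'$ states then by~\cite{KMRW26} it has at most $2^{\Oh(n')}$ runs on each word. A run of $\A$ is determined by the set of levels it visits, the positions where the level changes, and its parts within levels. Hence $\da_\A(m)\le2^{\Oh(n)}\sum_{t\le d}\binom mt$.
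\end{proof}

\Cref{lemma:rescale} does not mention $\alpha$ and $\beta$, so it also gives a scaling limit for matrix products.

\begin{theorem}\label{theorem:matrices}
Let $S$ be a finite nonempty set of $n\times n$ integer matrices whose products of length $m$ have norm $\Oh(m^d)$. There are $p\ge1$ and compact sets $C_0,\ldots,C_{p-1}$ of real matrices such that the Hausdorff distance between $\set{A_1\cdots A_m/m^d\mid A_j\in S}$ and $C_{m\bmod p}$ is $\Oh(m^{-1/2})$.
\end{theorem}

\begin{proof}
Each entry of the product is computed by a weighted automaton over the alphabet $S$ of degree at most $d$. Apply \cref{theorem:layers} to these $n^2$ automata and take the direct sum, grouping together the $j$-th blocks for each $j$. We obtain one $d$-layered morphism $\mu$ such that the product is a linear function of $\mu(w)$. By \cref{lemma:rescale}, the sets for congruent lengths $m\le m'$ are at Hausdorff distance $\Oh(m^{-1/2})$. It remains to recall that the nonempty compact sets form a complete metric space.
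\end{proof}

\section{Lower bounds}
\label{sec:lower}

No part of \cref{theorem:linear} beyond \cref{theorem:main} survives for $d\ge2$. We start with the error term.

\begin{example}\label{example:error}
Let $d\ge2$ and $\Sigma=\set{a,b}$. The natural NFA $\A$ for $\Sigma^*a(a^*b\,\Sigma^*a)^{d-1}\Sigma^*$ has $2d$ states. Its accepting runs correspond to the choices of $d$ occurrences of $a$ from $d$ different maximal blocks of $a$'s. A word of length $m$ with $r\ge d$ such blocks has at most $m-r+1$ letters $a$. By Maclaurin's inequality the number of runs on it is at most
\[
 \binom rd\Bigl(\frac{m-r+1}{r}\Bigr)^d\le\frac{m^d}{d!}\Bigl(1-\frac1r\Bigr)\Bigl(1-\frac{r-1}{m}\Bigr)\le\frac{m^d}{d!}\Bigl(1-\frac1{\sqrt m+1}\Bigr).
\]
Taking $\lfloor\sqrt m\rfloor$ blocks of almost equal lengths, separated by single letters $b$, we conclude that $\da_\A(m)=m^d/d!-\Theta(m^{d-1/2})$.
\end{example}

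We turn to the constants. We say that a real $c>0$ is \emph{certifiable in time $T(k)$} if there is a nondeterministic Turing machine with the following properties. Its input is $k\ge1$ in unary and an integer $q$ in binary, where $|q|\le4^k(c+2)$. All its computations use space $\Oh(k)$ and time $\Oh(T(k))$. It accepts if $q\le4^kc-1$ and does not accept if $q>4^kc$. For example, $\pi$, $e$ and all positive algebraic numbers are certifiable in polynomial time, using series expansions or bisection.

\begin{theorem}\label{theorem:constants}
Let $c>0$.
\begin{enumerate}
 \item\label{item:necessary} If $c$ is a leading constant of a polynomially ambiguous NFA, then $c$ is certifiable in time $2^{\Oh(k)}$.
 \item\label{item:sufficient} If $c$ is certifiable in time $1.04^k$, then there is an NFA $\A$ over two letters with $\da_\A(m)\sim c\,m^2$.
\end{enumerate}
\end{theorem}

The gap between the two time bounds disappears when the digits are spread out.

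\begin{theorem}\label{theorem:csl}
For a set $L$ of positive integers and an integer $b\ge3$ let $c_{L,b}=1+\sum_{j\in L}b^{-j}$. The following are equivalent:
\begin{enumerate}
 \item\label{item:cs} the language $\set{a^j\mid j\in L}$ is context-sensitive;
 \item\label{item:all} for every large enough $b$ there is an NFA $\A$ with $\da_\A(m)\sim c_{L,b}\,m^2$;
 \item\label{item:some} for some $b\ge3$, the number $c_{L,b}$ is a leading constant of a polynomially ambiguous NFA.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{theorem:undecidable}
Given an NFA $\A$ over two letters such that $\da_\A(m)\sim c\,m^2$ for some rational $c\ge1$, it is undecidable whether $c=1$.
\end{theorem}

All three theorems rest on one construction. Its first step is to pass from automata to quadratic forms. A \emph{regular family of forms} consists of a nonempty regular language $R\subseteq\Delta^+$ and, for each $v\in R$, a form
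\[
 \Phi_v(y)=\sum_{i,j=1}^{|v|}\varphi(v,i,j)\,y_iy_j.
\]
We require that $\varphi$ takes finitely many values, all nonnegative rationals, and that a deterministic finite automaton can compute $\varphi(v,i,j)$ from the word $v$ with the positions $i$ and $j$ marked. The \emph{value} of the family is the supremum of $\Phi_v(y)$ over all $v\in R$ and all nonnegative real vectors $y$ with $\sum_iy_i=1$.

\begin{lemma}\label{lemma:forms}
From a regular family of forms of value $c>0$ one can construct an NFA $\A$ over two letters with $\da_\A(m)\sim c\,m^2$.
\end{lemma}

\begin{proof}
Let $D$ be a common denominator of the values of $\varphi$, and let $a,\#\notin\Delta$. The NFA checks deterministically that its input has the form
\[
 v_1(a^D)^{\ell_1}\,v_2(a^D)^{\ell_2}\ldots v_t(a^D)^{\ell_t}\,\#^{s}\qquad\text{with } v=v_1\ldots v_t\in R.
\]
It guesses a positive integer, stored in its state, and an ordered pair of groups $a^D$, possibly equal. If these groups follow $v_i$ and $v_j$, it checks that the integer is at most $D^2\varphi(v,i,j)$. The state records which of the two groups have been chosen so far, so different guesses give different runs.

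Let $\ell=\sum_i\ell_i$. If $\ell=0$ there are no accepting runs. Otherwise there are $(D\ell)^2\,\Phi_v(\ell_1/\ell,\ldots,\ell_t/\ell)$ of them, which is at most $c\,m^2$ for an input of length $m$. Conversely, fix $v$ and $y$. For large $m$ take $\ell_i=\lfloor y_i(m-t)/D\rfloor$ and choose $s$ so that the length is $m$. This gives $\Phi_v(y)m^2-\Oh(m)$ runs. Hence $\da_\A(m)/m^2\to c$.

Finally, encode each letter by $e$ bits, for a fixed $e$. The new NFA reads a code deterministically before it takes a transition, and it ignores an incomplete code at the end. Its degree of ambiguity is $\da_\A(\lfloor m/e\rfloor)$, so we take $e^2$ disjoint copies of it.
\end{proof}

Next we describe the machines to be simulated. A \emph{counter machine} is a finite directed graph with an initial vertex. Each edge is labelled by an increment, a decrement or a zero test of one of finitely many counters, or by the output of a digit from $\set{0,\ldots,6}$. Paths always start in the initial vertex, with all counters zero. A path is \emph{valid} if no counter becomes negative and all zero tests succeed. Given an integer $b_0$, the value of a finite or infinite path $\pi$ with outputs $b_1,b_2,\ldots$ is $\val(\pi)=\sum_{j\ge0}b_j4^{-j}$.

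\begin{definition}\label{definition:generator}
A \emph{generator} for $c$ is a counter machine together with integers $b_0$ and $C\ge1$ such that:
\begin{enumerate}
 \item every finite valid path with $k$ outputs has value at most $c$ and length at most $C\cdot1.1^k$;
 \item some infinite valid path has value $c$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma:generator}
If $c$ is certifiable in time $1.04^k$ then it has a generator.
\end{lemma}

\begin{proof}
Consider a Turing machine that stores an integer $q$, initially $b_0=\lfloor c\rfloor-1$. In round $k=1,2,\ldots$ it guesses a digit $b$, replaces $q$ by $4q+b$, and runs the certifier on $(k,q)$. If the certifier accepts then the machine outputs $b$, and otherwise it stops. After $k$ outputs the value is $q/4^k\le c$. The sequence $q_k=\lfloor4^kc\rfloor-1$ satisfies $q_k-4q_{k-1}\in\set{3,\ldots,6}$ and can be accepted in every round, so it gives an infinite computation of value $c$.

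Round $k$ uses space $\Oh(k)$ and time $\Oh(1.04^k)$. We use the standard simulation of tapes by counters~\cite{FMR68,Minsky67}. Replace each tape by two stacks. Distribute the symbols of each stack cyclically over a fixed number of smaller stacks, and store each of these in a counter in positional notation. If this number is large enough then all counters are $\Oh(1.04^k)$ during round $k$. A push or a pop is a multiplication or a division by a constant, so it takes $\Oh(1.04^k)$ counter operations. Since $1.04^2<1.1$, the first $k+1$ rounds take $\Oh(1.1^k)$ steps.
\end{proof}

Fix a generator and a rational $\eta>0$. To a path $\pi$ of length $T$, valid or not, we assign real variables $u_t$ and $x_{t,i}$, for $0\le t\le T$ and each counter $i$. One should think of $u_t$ as a unit of length and of $x_{t,i}$ as the value of counter $i$ measured in this unit. The \emph{update equations} are $u_0=\eta$, $x_{0,i}=0$, and for $t\ge1$:
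\begin{itemize}
 \item $u_t=\frac34u_{t-1}$ and $x_{t,i}=\frac34x_{t-1,i}$, if step $t$ is an output;
 \item $u_t=u_{t-1}$ and $x_{t,i}=x_{t-1,i}+\delta_{t,i}u_{t-1}$ otherwise, where $\delta_{t,i}\in\set{-1,0,1}$ is the effect of step $t$ on counter $i$.
\end{itemize}
If step $t$ tests counter $i$ for zero, we add the \emph{test equation} $x_{t,i}=0$. Let $E_\pi$ be the sum, over all equations, of the squared difference between the two sides.

\begin{lemma}\label{lemma:penalty}
From a generator one can compute rationals $\eta,\kappa>0$ such that for every finite path $\pi$:
\begin{enumerate}
 \item if $\pi$ is valid, then $E_\pi$ vanishes at a nonnegative point whose coordinates sum to at most $1/2$;
 \item if $\pi$ is not valid and its longest valid prefix has $k$ outputs, then $E_\pi\ge\kappa\,3^{-k}$ at every nonnegative point.
\end{enumerate}
\end{lemma}

\begin{proof}
The update equations have a unique solution $(\bar u,\bar x)$. If there are $k$ outputs among the first $t$ steps, then $\bar u_t=\eta(3/4)^k$, and $\bar x_{t,i}$ is $\bar u_t$ times the integer value of counter $i$.

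If $\pi$ is valid then this solution is nonnegative and satisfies the test equations. For the times $t$ with exactly $k$ outputs so far, both $t$ and all counters are at most $C\cdot1.1^k$. With $n$ counters, the sum of the coordinates is therefore at most
\[
 \eta\sum_{k\ge0}(1+C\cdot1.1^k)(1+nC\cdot1.1^k)(3/4)^k.
\]
The series converges because $1.1^2\cdot3/4<1$. We choose $\eta$ so that this bound is at most $1/2$.

Now let $t$ be the first step that violates validity, so $t+1\le(C+2)\,1.1^k$. Fix a nonnegative point and let $\varepsilon=\sqrt{E_\pi}$. Every equation holds up to $\varepsilon$. By induction on $s$ we get $|u_s-\bar u_s|\le(s+1)\varepsilon$ and $|x_{s,i}-\bar x_{s,i}|\le(s+1)^2\varepsilon$. If step $t$ makes counter $i$ negative, then $\bar x_{t,i}=-\bar u_t$ while $x_{t,i}\ge0$. If it is a failed zero test, then $\bar x_{t,i}\ge\bar u_t$ while $x_{t,i}\le\varepsilon$. In both cases $2(t+1)^2\varepsilon\ge\eta(3/4)^k$. As $(3/4)^2/1.1^4>1/3$, we can take $\kappa=\eta^2/(4(C+2)^4)$.
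\end{proof}

It remains to express the value of a digit sequence as the exact maximum of a quadratic polynomial with bounded coefficients. Given digits $b_1,\ldots,b_J$, where $J\ge0$, take variables $s_j,z_j$ for $1\le j\le J$, and put $s_0=1$ and $z_{J+1}=0$. Define
\[
 e_j=s_j-\tfrac12s_{j-1},\qquad e'_j=z_j-\tfrac12z_{j+1}-b_js_j,\qquad
 G=\sum_{j=1}^J\Bigl(b_js_j^2-2z_je_j-74\bigl(e_j^2+(e'_j)^2\bigr)\Bigr).
\]
The $z_j$ act as Lagrange multipliers for the equations $e_j=0$. This device is known in numerical analysis as adjoint error correction, see e.g.~\cite{PierceG00}.

\begin{lemma}\label{lemma:reward}
The maximum of $G$ over all real points is $\sum_{j=1}^Jb_j4^{-j}$. It is attained at a nonnegative point whose coordinates sum to at most $9$.
\end{lemma}

\begin{proof}
All $e_j$ and $e'_j$ vanish at the point $\bar s_j=2^{-j}$, $\bar z_j=2^j\sum_{i\ge j}b_i4^{-i}$, and there $G$ has the stated value. Since $0\le\bar z_j\le8\cdot2^{-j}$, the coordinates sum to at most $9$.

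For an arbitrary point let $\sigma=s-\bar s$ and $\zeta=z-\bar z$, with $\sigma_0=\zeta_{J+1}=0$. Then $\sigma_j=\frac12\sigma_{j-1}+e_j$ and $\zeta_j=\frac12\zeta_{j+1}+b_j\sigma_j+e'_j$. By the triangle inequality
\[
 \|\sigma\|\le2\|e\|\qquad\text{and}\qquad\|\zeta\|\le12\|\sigma\|+2\|e'\|\le24\|e\|+2\|e'\|.
\]
Summation by parts gives $\sum_j\bar z_je_j=\sum_j(\bar z_j-\frac12\bar z_{j+1})\sigma_j=\sum_jb_j\bar s_j\sigma_j$. So the terms of first order cancel, and
\[
 \sum_j(b_js_j^2-2z_je_j)-\sum_jb_j4^{-j}=\sum_j(b_j\sigma_j^2-2\zeta_je_j)\le72\|e\|^2+4\|e\|\|e'\|.
\]
The last expression is at most $74(\|e\|^2+\|e'\|^2)$.
\end{proof}

\begin{lemma}\label{lemma:assembly}
If $c>0$ has a generator, then $c$ is the value of a regular family of forms. The family can be computed from the generator, a positive rational $c'\le c$, and an algorithm listing the outputs of an infinite valid path of value $c$.
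\end{lemma}

\begin{proof}
Let $\pi^*$ be this infinite path. We will choose a rational $\theta>0$ and an integer $k_0$. Let $c^*\le c$ be the value of a prefix of $\pi^*$ with $k_0$ outputs. Consider all finite paths $\pi$, valid or not, whose outputs begin with the first $k_0$ outputs of $\pi^*$. Let $G_\pi$ be the polynomial $G$ for the remaining outputs of $\pi$, and let
\[
 \Phi_\pi=c^*+4^{-k_0}G_\pi-\theta E_\pi.
\]
The coordinates of the vector $y$ are all $u_t$ and $x_{t,i}$, all $s_j/18$ and $z_j/18$, and one slack variable that does not occur in $\Phi_\pi$.

We encode $\pi$ by a word with one letter for each coordinate. The coordinates are listed step by step, with $s_j$ and $z_j$ placed at the corresponding output and the slack variable at the end. A letter names the kind of its variable and the edge taken at its step. These words form a regular language.

Multiply the linear part of $\Phi_\pi$ by $\sum_iy_i$ and the constant part by $(\sum_iy_i)^2$. This gives a form with the same values whenever $\sum_iy_i=1$. Its coefficient for the ordered pair $(i,j)$ is the sum of the constant term, the coefficient of $y_i$ and, if $i\le j$, the coefficient of $y_iy_j$. Each variable occurs in a bounded number of the summands defining $E_\pi$ and $G_\pi$. Each summand involves only one step, two consecutive steps or two consecutive outputs, and at most two summands have a constant term. Hence the coefficients take finitely many values and a finite automaton can compute them. Moreover, the contributions of $E_\pi$ and $G_\pi$ to each coefficient are bounded in absolute value by a computable $B$ that depends neither on $\pi$ nor on $k_0$.

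Choose $\theta=c'/(4B)$, and then $k_0$ so large that
\[
 c^*\ge c'/2,\qquad 4^{-k_0}B\le c'/4,\qquad (4/3)^{k_0}\ge2/(\theta\kappa).
\]
The first two conditions make all coefficients nonnegative, so we have a regular family of forms.

We compute its value. By \cref{lemma:reward}, $\Phi_\pi\le\val(\pi)-\theta E_\pi$ everywhere. If $\pi$ is valid, then by \cref{lemma:penalty,lemma:reward} the maximum of $\Phi_\pi$ is exactly $\val(\pi)\le c$: each of the two groups of variables needs a total of at most $1/2$, and the slack variable takes the rest. Along the prefixes of $\pi^*$ these maxima tend to $c$.

If $\pi$ is not valid, let $k$ be the number of outputs in its longest valid prefix and let $j=\max(k,k_0)$. The first $j$ outputs of $\pi$ are those of a valid path, so $\val(\pi)\le c+\sum_{i>j}6\cdot4^{-i}=c+2\cdot4^{-j}$. By \cref{lemma:penalty} and the third condition, $\theta E_\pi\ge\theta\kappa\,3^{-j}\ge2\cdot4^{-j}$. So $\Phi_\pi\le c$ in this case as well.
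\end{proof}

\begin{proof}[Proof of \cref{theorem:constants}]
\Cref{item:sufficient} follows from \cref{lemma:generator,lemma:assembly,lemma:forms}.

For \cref{item:necessary}, let $c=c_i$ in \cref{theorem:main}. On input $(k,q)$ compute $m\equiv i\pmod p$ with $m=\Oh(16^k)$ and $|\da_\A(m)/m^d-c|\le4^{-k}/2$. Guess a word $w$ of length $m$ letter by letter, and maintain the number of runs leading to each state. We may assume that every state lies on an accepting run, so these numbers are polynomial in $m$ and fit in space $\Oh(k)$. Accept if $\A(w)/m^d\ge(q+\frac12)4^{-k}$. This is possible when $q\le4^kc-1$ and impossible when $q>4^kc$.
\end{proof}

\begin{proof}[Proof of \cref{theorem:csl}]
Recall that the context-sensitive languages are those accepted in nondeterministic linear space~\cite{Kuroda64}, and that this class is closed under complement~\cite{Immerman88,Szelepcsenyi88}.

Assume \cref{item:cs}. By adding a clock we get a nondeterministic machine for $L$ that on $a^j$ uses space $\Oh(j)$ and time $\Oh(\Lambda^j)$, for some $\Lambda>1$. On input $(k,q)$ let $J=\lceil k\log_b4\rceil$. Guess a set $L'\subseteq\set{1,\ldots,J}$, verify that $L'\subseteq L$, and accept if $q\le4^k(1+\sum_{j\in L'}b^{-j})$. As $\sum_{j>J}b^{-j}\le4^{-k}$, this certifies $c_{L,b}$. The space is $\Oh(k)$, and the time is $\Lambda^J$ times a polynomial in $k$, which is $\Oh(1.04^k)$ for large $b$. So \cref{item:all} follows from \cref{theorem:constants}. Clearly \cref{item:all} implies \cref{item:some}.

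Assume \cref{item:some}. Given $j$, use \cref{theorem:main} to choose $m=2^{\Oh(j)}$ such that $x=\da_\A(m)/m^d$ is within $b^{-j}/5$ of $c_{L,b}$. As in the previous proof, the condition $\da_\A(m)\ge z$ can be checked in nondeterministic space $\Oh(j)$. So can its negation, and thus we can guess and verify $x$. Now guess $L'\subseteq\set{1,\ldots,j}$, and check that $x$ is within $b^{-j}/5$ of the interval $[c_{L',b},\,c_{L',b}+b^{-j}/2]$. The interval for $L'=L\cap\set{1,\ldots,j}$ contains $c_{L,b}$, and the intervals for different sets $L'$ are at distance at least $b^{-j}/2$. So exactly this set passes the test. We accept if $j\in L'$.
\end{proof}

\begin{proof}[Proof of \cref{theorem:undecidable}]
We reduce from the halting problem for deterministic two-counter machines started with empty counters~\cite{Minsky67}. Given such a machine, insert the output of $0$ after each instruction. When the machine halts, output $1$ once and then $0$ forever. Let $b_0=1$. There is a unique infinite valid path, and its outputs are computable. Its value $c$ is $1$ if the machine does not halt, and $1+4^{-k}$ for some $k$ otherwise. A valid path with $k$ outputs has length at most $2k+1\le20\cdot1.1^k$, so we have a generator for $c$. By \cref{lemma:assembly} with $c'=1$ and \cref{lemma:forms}, we can compute an NFA $\A$ over two letters with $\da_\A(m)\sim c\,m^2$.
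\end{proof}

\end{document}
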